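\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Cant}{2^{\omega}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\RAP}{\Pi_1\text{-}\mathsf{RAP}}
\newcommand{\TR}{\Pi^1_1\text{-}\mathsf{TR}_0}
\newcommand{\leT}{\leq_{\mathrm T}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\NCR}{NCR}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\otp}{otp}

\title{The Exact Strength of Randomness for Continuous Measures}
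\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\NCR_n$ be the set of reals that are not $n$-random for any continuous probability measure. Reimann and Slaman proved that every $\NCR_n$ is countable, and that no fixed finite number of iterates of the power set of $\omega$ suffices to prove this for all $n$. We find the exact number: set theory with $k$ iterates proves that $\NCR_n$ is countable if and only if $n\le k+3$. We show further that the relativized countability theorem for $\NCR_n$ is equivalent to $\Sigma^0_n$ determinacy. Finally, for every $n$ we identify the level of the constructible hierarchy whose reals are exactly those computable from a member of $\NCR_n$. The upper bounds come from a perfect set game. The lower bounds come from the fact that a random real cannot beat almost every opponent in a simply definable tournament.
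\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine how much set theory it takes to find continuous measures that make reals random. Given $n\geq1$, let $\NCR_n$ be the set of $X\in\Cant$ that are not $n$-random for any continuous (non-atomic) probability measure. Let $\ZFC^-_k$ be $\ZFC$ with the power set axiom replaced by ``$\Pow^k(\omega)$ exists'', and let $L_{\beta_k}$ be the least level of $L$ that satisfies it.

Reimann and Slaman showed in~\cite{RS15} that every member of $\NCR_1$ is hyperarithmetic. In~\cite{RS} they proved two theorems about the higher levels. First, $\NCR_n$ is contained in $L_{\beta_{n+4}}$, and so is countable. Second, there is a computable function $G$ such that $\ZFC^-_k$ does not prove that $\NCR_{G(k)}$ is countable. Their function is $G(k)=(k+2)(3c+6)$, where $c$ depends on $k$ and bounds the complexity of a series of arithmetic definitions. Other work has studied the degrees in $\NCR_1$~\cite{LR} and analogues for higher randomness~\cite{YZ}. We know of no improvement of either bound.

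\medskip
Our first result closes the gap between the two theorems.

\begin{mthm}\label{thm:one}
For all $k\ge0$ and $n\ge1$, the theory $\ZFC^-_k$ proves ``$\NCR_n$ is countable'' if and only if $n\le k+3$.
\end{mthm}

Thus one can take $G(k)=k+4$, and no smaller value works. In particular, without any power set one can prove that $\NCR_3$ is countable, but not that $\NCR_4$ is.

The same threshold is known for $\Sigma^0_n$ determinacy, and the second result explains the coincidence. Write $\NCR_n(Z)$ for the relativization of $\NCR_n$ to a real $Z$. The base theory below is the system of $\Pi^1_1$ transfinite recursion~\cite{Simpson}, which does not prove $\boldsymbol\Sigma^0_2$ determinacy.

\begin{mthm}\label{thm:two}
For each $n\ge2$, the following are equivalent over $\TR$.
\begin{enumerate}[(i)]
\item Every $\boldsymbol\Sigma^0_n$ game on $\omega$ is determined.
\item For every real $Z$, the set $\NCR_n(Z)$ is countable.
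\end{enumerate}
\end{mthm}

The third result locates $\NCR_n$ in $L$. It involves the following ordinals, which are defined in full in Section~\ref{sec:ordinals}.
\begin{itemize}
\item $\theta_1=\omega_1^{\mathrm{CK}}$.
\item $\theta_2$ is the supremum of the well-orderings that are $\Sigma_1$ over $L_\sigma$, where $\sigma$ is the least $\Sigma^1_1$-reflecting ordinal.
\item $\theta_3$ is Welch's least ordinal with an infinite $\Sigma_2$-nesting.
\item $L_{\theta_{k+4}}$ is the least limit level in which $\omega_{k+1}$ exists and every tree on $\omega_{k+1}$ has a branch or a rank function.
\end{itemize}

\begin{mthm}\label{thm:three}
For every $n\ge1$, a real is computable from a member of $\NCR_n$ if and only if it belongs to $L_{\theta_n}$.
\end{mthm}

The case $n=1$ is known. It combines the result of~\cite{RS15} above with the observation of Kjos-Hanssen and Montalb\'an, reported there, that members of countable $\Pi^0_1$ classes belong to $\NCR_1$.

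\medskip
The proofs differ from those of~\cite{RS} in both directions. For the upper bounds, we replace Turing determinacy and Kumabe--Slaman forcing by a variant of Davis's perfect set game~\cite{Davis} in which the second player also builds a measure. Its payoff is no more complicated than a universal test.

For the lower bounds, we keep the idea of~\cite{RS} that codes for levels of $L$ are not random. However, we compare such a code with a second real drawn from the measure, instead of with the models arithmetic in the measure. If a $\Sigma^0_n$ relation prefers $X$ to almost every opponent, then Fubini's theorem shows that $X$ is not $n$-random. This makes available, with no loss of quantifiers, the methods that Friedman~\cite{Friedman}, Martin~\cite{Martin}, Welch~\cite{Welch11} and Hachtman~\cite{Hachtman} developed to tell well-founded from ill-founded models in games. The comparisons in Section~\ref{sec:meta} adapt their ideas, and we give them in full.

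\medskip
Section~\ref{sec:tests} reviews randomness and proves the tournament lemma. Section~\ref{sec:count} contains the game. Section~\ref{sec:meta} compares models and proves Theorems~\ref{thm:one} and~\ref{thm:two}. Section~\ref{sec:locate} proves Theorem~\ref{thm:three}. We assume familiarity with hyperarithmetic theory, admissible sets, and condensation in $L$. Everything relativizes to a real parameter, which we suppress until it is needed.

\section{Randomness and Tournaments}\label{sec:tests}

In this section we fix conventions and prove the criterion for non-randomness that is used in all of the lower bounds.

\subsection{Tests}
Measures are Borel probability measures on $\Cant$, represented by reals as in~\cite[Section~2]{RS}. A representation of $\mu$ uniformly computes the measures of cylinders to any precision. Conversely, such approximations uniformly compute a representation. If $R$ represents $\mu$, then $X$ is \emph{$(R,n)$-random} if it passes every Martin-L\"of test for $\mu$ that is r.e.\ in $R^{(n-1)}$. It is \emph{$n$-random for $\mu$} if this holds for some representation $R$. Note that $\NCR_n$ is $\Pi^1_1$ and that $\NCR_n\subseteq\NCR_{n+1}$.

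We use three standard facts; see~\cite[Section~2]{RS} and~\cite{DH}.
\begin{enumerate}[(R1)]
\item (Kurtz, Kautz) If $(A_i)$ is a uniformly $\Sigma^0_n(R)$ sequence of sets with $\mu(A_i)\le2^{-i}$, then no member of $\bigcap_iA_i$ is $(R,n)$-random.
\item There is a $\Sigma^0_n$ set $\U^n\subseteq\Cant\times\Cant$ such that, whenever $R$ represents $\mu$, the section $\U^n_R$ has $\mu$-measure at most $1/2$ and contains every real that is not $(R,n)$-random.
\item (de Leeuw--Moore--Shannon--Shapiro, Sacks) If $\mu\{Y: X\leT Y\oplus R\}>0$, then $X\leT R$. If $X\leT R$ and $X$ is not an atom of $\mu$, then $X$ is not $(R,1)$-random.
\end{enumerate}

\subsection{Tournaments}
Given a binary relation $S$ on $\Cant$, say that $X$ \emph{beats} $Y$ if $S(X,Y)$ holds and $S(Y,X)$ fails.

\begin{lem}\label{lem:tournament}
Let $n\ge2$, let $S$ be $\Sigma^0_n$, and let $R$ represent a measure $\mu$. If $X$ beats $\mu$-almost every $Y$, then $X$ is not $(R,n)$-random.
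\end{lem}

\begin{proof}
Write $S(V,W)$ as $\exists i\,P(i,V,W)$ with $P$ in $\Pi^0_{n-1}$, and put
\[
B(V,W)\iff\exists i\,\bigl(P(i,V,W)\wedge\forall j\le i\ \neg P(j,W,V)\bigr).
\]
Then $B$ is $\Sigma^0_n$, it holds whenever $V$ beats $W$, and $B(V,W)$ and $B(W,V)$ never both hold. Let $B_V=\{W:B(V,W)\}$.

The relation $\mu(B_V)>q$, for rational $q$, is $\Sigma^0_n(R)$ in $(V,q)$. This holds for every $\Sigma^0_n$ relation $B$, by induction on $n$. It is clear for $n=1$. If $B$ is the increasing union of $\Pi^0_{n-1}$ sets $B^i$, then $\mu(B_V)>q$ if and only if $\mu(B^i_V)\ge q'$ for some $i$ and some rational $q'>q$. The last inequality is $\Pi^0_{n-1}(R)$, by the induction hypothesis for the complement of $B^i$.

So the sets $A_\varepsilon=\{V:\mu(B_V)>1-\varepsilon\}$ are uniformly $\Sigma^0_n(R)$, and each contains $X$. Let $m=\mu(A_\varepsilon)$. By Fubini's theorem and the asymmetry of $B$,
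\[
m(m-\varepsilon)\le(\mu\times\mu)\bigl(B\cap(A_\varepsilon\times A_\varepsilon)\bigr)\le m^2/2 .
\]
Hence $m\le2\varepsilon$, and (R1) applies.
\end{proof}

We will apply the lemma in the following form.

\begin{lem}\label{lem:criterion}
Let $n\ge2$, let $S$ be $\Sigma^0_n$, and let $C$ be a $\Pi^0_2$ class containing $X$. Suppose that $X$ beats all but countably many of those $Y\in C$ that do not compute $X$. Then $X$ is Turing equivalent to a member of $\NCR_n$.
\end{lem}

\begin{proof}
Write $C=\{Y:\forall i\,\exists j\,Q(i,j,Y)\}$ with $Q$ recursive. For $Y\in C$, let $f(i)$ code $Y(i)$ together with the least $j$ such that $Q(i,j,Y)$, and put $Y^*=0^{f(0)}10^{f(1)}1\cdots$. Then $Y^*\equiv_{\mathrm T}Y$ uniformly. There is a $\Pi^0_1$ class $C^*$ whose members with infinitely many $1$s are exactly the reals $Y^*$. There is also a $\Sigma^0_n$ relation $S^*$ with $S^*(Y_0^*,Y_1^*)\Leftrightarrow S(Y_0,Y_1)$ for all $Y_0,Y_1\in C$. Define the $\Sigma^0_n$ relation
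\[
S'(V,W)\iff V\in C^*\wedge\bigl(W\notin C^*\vee S^*(V,W)\bigr).
\]
For $S'$, the real $X^*$ beats all but countably many of the reals that do not compute it.

Let $R$ represent a continuous measure $\mu$. If $X^*\leT R$, then $X^*$ is not random, by (R3). Otherwise the reals that compute $X^*$ form a $\mu$-null set, again by (R3), and Lemma~\ref{lem:tournament} applies. So $X^*\in\NCR_n$.
\end{proof}

\section{The Countability Theorem}\label{sec:count}

Games are played on $\omega$, and a $\Sigma^0_n$ game is one whose winning set for Player~I is $\Sigma^0_n$. In this section we prove the following.

\begin{thm}\label{thm:game}
For each $n\ge1$ there is a $\Sigma^0_n$ game in which Player~I has no winning strategy, and in which every winning strategy for Player~II computes every member of $\NCR_n$. If $n\ge3$, the game can be chosen so that every such strategy computes every real hyperarithmetic in a member of $\NCR_n$.
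\end{thm}

\subsection{A perfect set game}
A \emph{splitting system} is a family $t=(t_u)_{u\in2^{<\omega}}$ of binary strings such that $t_\varnothing$ is empty and $t_{u0},t_{u1}$ are incompatible extensions of $t_u$. For $z\in\Cant$, let $t_z=\bigcup_it_{z\restriction i}$. The image $\mu_t$ of Lebesgue measure under $z\mapsto t_z$ is continuous. Since $|t_u|\ge|u|$, the system $t$ uniformly computes a representation $R(t)$ of $\mu_t$.

Let $P$ be a set of pairs $(t,W)$, where $t$ is a splitting system and $W\in\Cant$. In the game $\mathcal G(P)$ there is a \emph{current string}, which is initially empty. Round $i=0,1,\dots$ goes as follows.
\begin{itemize}
\item Player~I names two incompatible extensions of the current string.
\item Player~II chooses one of them as the new current string. She also plays the level $(t_u)_{|u|=i+1}$ of a splitting system $t$.
\end{itemize}
The rules do not tie $t$ to the strings named by Player~I. The \emph{outcome} $W$ is the union of the current strings, and II wins if $(t,W)\in P$. The legal moves can be listed recursively, so $\mathcal G(P)$ is a $\Sigma^0_n$ game when $P$ is $\Pi^0_n$. By a \emph{position} we mean a position after a complete round, or the initial one.

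\begin{lem}\label{lem:game}
Suppose that for every splitting system $t$ there is a $z$ with $(t,t_z)\in P$. Then I has no winning strategy in $\mathcal G(P)$. Moreover, if $W$ is such that $(t,W)\notin P$ for all $t$, then every winning strategy for II computes $W$.
\end{lem}

\begin{proof}
Given a strategy for I, we define $t$ level by level. Suppose that levels $0,\dots,i$ are defined and $|u|=i$. Consider the position in which I has followed the strategy, while II has made the choices $u$ and played levels $1,\dots,i$ of $t$. Let $t_{u0},t_{u1}$ be the strings that the strategy names next. For each $z$, the run in which II makes the choices $z$ and plays $t$ is consistent with the strategy and has outcome $t_z$. One of these runs is won by II.

The second claim follows by Davis's argument. Let $\tau$ be winning for II. Call a position \emph{good} if it is consistent with $\tau$ and its current string is an initial segment of $W$. If every good position had a good proper extension, some run consistent with $\tau$ would have outcome $W$, and II would lose it. So some good position $p$ has no good proper extension. Let $s\subset W$ extend the current string of $p$. If I names $s0$ and $s1$ at $p$, then $\tau$ chooses the one that is not an initial segment of $W$. This computes $W$ from $\tau$, one bit at a time.
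\end{proof}

\subsection{The proof of Theorem~\ref{thm:game}}
For the first assertion, let
\[
P_n=\{(t,W):W\notin\U^n_{R(t)}\}.
\]
This set is $\Pi^0_n$. The measure $\mu_t$ is concentrated on the reals $t_z$, so by (R2) some $t_z$ lies outside $\U^n_{R(t)}$. If $W\in\NCR_n$, then $W\in\U^n_{R(t)}$ for every $t$. Now apply Lemma~\ref{lem:game}.

\medskip
Next let $n\ge3$. Let $(\prec^X_e)_{e\in\omega}$ list the Kleene--Brouwer orderings of the trees primitive recursive in $X$. Let $\mathcal H$ be the $\Pi^0_2$ class of reals $X\oplus(0^e1H)$ such that $H$ is a jump hierarchy over $X$ along $\prec^X_e$. If $\prec_e^X$ is a well-ordering, there is exactly one such $H$. Every real hyperarithmetic in $X$ is computable from a member of $\mathcal H$ of this well-ordered kind.

Given $t$, search recursively for strings $u_v$, for $v\in2^{<\omega}$, such that $u_\varnothing$ is empty, $u_{v0}$ and $u_{v1}$ extend $u_v$, and the even parts of $t_{u_{v0}}$ and $t_{u_{v1}}$ are incompatible. If all searches succeed, these even parts form a splitting system $t'$. Let $P$ consist of the pairs $(t,t_z)$ for which one of the following holds, where $X$ is the even part of $t_z$.
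\begin{enumerate}[(a)]
\item $t_z\notin\mathcal H$.
\item The odd part of $t_z$ begins with $0^e1$ for some $e$, the real $z$ has infinitely many $1$s, and the lengths of its blocks of $0$s are eventually $\prec^X_e$-descending.
\item The system $t'$ exists and $X\notin\U^n_{R(t')}$.
\end{enumerate}
The relation ``$W=t_z$ for some $z$'' is $\Pi^0_1$, and $z$ is then computable from $(t,W)$. Conditions (a) and (b) are $\Delta^0_3$, and the existence of $t'$ is $\Pi^0_2$. So $P$ is $\Pi^0_n$.

We check the hypothesis of Lemma~\ref{lem:game}. If $t'$ exists, some $z$ satisfies (c). Otherwise there is a string $u$ such that all $t_z$ with $z\supset u$ have the same even part $X$. Suppose that none of these satisfies (a). Extend $u$ so that the index $e$ is fixed as well. Then $\prec^X_e$ carries more than one jump hierarchy over $X$, so it is ill-founded. Hence some $z\supset u$ satisfies (b).

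Finally, let $X\in\NCR_n$, let $\prec^X_e$ be a well-ordering, and let $W=X\oplus(0^e1H)\in\mathcal H$. None of (a)--(c) can hold of $W$, whatever $t$ is. So every winning strategy for II computes $W$. \qed

\section{The Metamathematics of the Countability Theorem}\label{sec:meta}

In this section we show that the determinacy used above is needed. We prove that, below a critical ordinal, the theory of a level of $L$ beats the theories of ill-founded models in a $\Sigma^0_n$ tournament. Lemma~\ref{lem:criterion} then puts a real of the same degree into $\NCR_n$.

Sections~\ref{sec:models} and~\ref{sec:ordinals} set up the models and the ordinals. Sections~\ref{sec:four}--\ref{sec:two} define the tournaments for $n\ge4$, $n=3$ and $n=2$. Section~\ref{sec:finish} completes the proofs of Theorems~\ref{thm:one} and~\ref{thm:two}.

\subsection{Theories and their models}\label{sec:models}
Let $N$ be an $\omega$-model of $V=L$ that satisfies the foundation scheme. We identify its well-founded part with a transitive set. Its well-founded ordinals are called \emph{standard}. They form an ordinal $\gamma$, the \emph{standard height} of $N$, and $L_\gamma$ is an initial segment of $N$.

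If $N$ is ill-founded, it has no least nonstandard ordinal. This gives \emph{overspill}: a definable class of ordinals that is unbounded in $\gamma$ has arbitrarily small nonstandard members. It also shows that $\gamma$ is admissible, since the least level of $N$ that bounds the witnesses for an instance of $\Delta_0$-collection in $L_\gamma$ must be standard.

A \emph{rank function} on a tree is an order-reversing map into the ordinals. An admissible set contains the canonical rank function of each of its well-founded trees. If $\alpha$ is a limit of admissibles, then $L_\alpha$ also contains a branch through each of its ill-founded trees.

Consider the theory $\mathsf{KPl}+V{=}L$, which includes the foundation scheme and says that every set lies in an admissible level. A complete consistent extension $Y$ has a unique pointwise definable model $M_Y$. Each formula names an element of $M_Y$, namely its $<_L$-least solution, or $\varnothing$ if it has none. Using these names, $Y$ uniformly computes the elementary diagram of $M_Y$. Let
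\[
\K=\{Y: M_Y\text{ is an $\omega$-model}\}.
\]
This class is $\Pi^0_2$, and each $Y\in\K$ computes every real in $M_Y$. If $M_Y$ is well-founded, it is $L_\alpha$ for a limit of admissibles $\alpha$, and $Y=\Th(L_\alpha)$.

\begin{lem}\label{lem:pointwise}
Let $A\in L$ be a real, and let $\alpha$ be the least limit of admissibles with $A\in L_\alpha$. Then $\alpha$ is not admissible and $L_\alpha$ is pointwise definable. In particular, $A\leT\Th(L_\alpha)$.
\end{lem}

\begin{proof}
The ordinal $\alpha$ is the supremum of $\omega$ consecutive admissibles, so it is not admissible. Let $A'$ be the $<_L$-least real of $L_\alpha$ that lies in no $L_\delta$ with $\delta<\alpha$ a limit of admissibles. Then $A'$ is definable in $L_\alpha$. The definable elements of $L_\alpha$ collapse to some $L_\delta$ containing $A'$, with $\delta\le\alpha$ a limit of admissibles. So $\delta=\alpha$.
\end{proof}

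Let $h$ be the canonical $\Sigma_1$ Skolem function, which is defined uniformly over the limit levels $L_s$ with $s>\omega$~\cite[Chapter~II]{Devlin}. An ordinal $c<s$ is \emph{$s$-stable} if $L_c\prec_{\Sigma_1}L_s$. This property is uniformly $\Pi_1$ over $L_s$, and the $s$-stable ordinals are closed in $s$.

Suppose that $L_s$ satisfies ``every set is countable'', as it does when $s\le\beta_0$. Then each hull $h[\omega\times\{c\}]$ is transitive, so it is $L_{c'}$ for some $c'>c$ that is $s$-stable or equal to $s$. Consequently:
\begin{equation}\label{eq:hull}
\parbox{0.85\textwidth}{each $x\in L_s$ has the form $h(i,c)$, where $c$ is the largest $s$-stable ordinal with $x\notin L_c$, or $c=0$ if there is none.}
\end{equation}

\subsection{The critical ordinals}\label{sec:ordinals}

\begin{defn}
\begin{enumerate}[(1)]
\item An ordinal $\eta$ is \emph{$\Sigma^1_1$-reflecting} if every $\Sigma^1_1$ sentence with parameters that is true in $L_\eta$ is true in a smaller level containing the parameters. Let $\sigma$ be the least such ordinal. It is admissible and a limit of admissibles. Let $\theta_2$ be the supremum of the order types of the well-orderings that are $\Sigma_1$ over $L_\sigma$.
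\item An ordinal $\gamma$ has an \emph{infinite $\Sigma_2$-nesting} if some model $N$ of $\KP+V{=}L$ of standard height $\gamma$ has standard ordinals $\zeta_0\le\zeta_1\le\cdots$ and nonstandard ordinals $s_0>s_1>\cdots$ such that $N\models L_{\zeta_i}\prec_{\Sigma_2}L_{s_i}$ for all $i$. Let $\theta_3$ be the least such ordinal.
\item For $k\ge0$, let $\theta_{k+4}$ be the least limit ordinal $\theta$ such that $L_\theta$ satisfies ``$\omega_{k+1}$ exists, and every tree on $\omega_{k+1}$ has an infinite branch or a rank function''.
\end{enumerate}
\end{defn}

The ordinals in (1), (2) and (3) come from the work of Gostanian~\cite{Gostanian}, Welch~\cite{Welch15} and Hachtman~\cite{Hachtman,Hclass}, respectively. If $\kappa$ is the $\omega_{k+1}$ of $L_{\theta_{k+4}}$, then $L_\kappa\models\ZFC^-_k$. On the other hand, every level satisfying $\ZFC^-_{k+1}$ has the property in (3). So $\beta_k<\theta_{k+4}\le\beta_{k+1}$.

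Hachtman's principle $\RAP_k$ says that $\Pow^{k+1}(\omega)$ exists, and that whenever $Q\subseteq\Pow^{k+1}(\omega)$ and $\varphi(Q)$ is a true $\Pi_1$ statement, there is an admissible set $M$ such that
\[
\Pow^k(\omega)\in M,\qquad Q\cap M\in M,\qquad M\models\text{``$\Pow^{k+1}(\omega)$ exists''}\wedge\varphi(Q\cap M).
\]
We use the following known results on determinacy.

\begin{thm}\label{thm:cited}
\begin{enumerate}[(a)]
\item \textup{(Davis, Martin; see~\cite{Martin,MS,AK})} $\ZFC^-_k$ proves $\boldsymbol\Sigma^0_{k+3}$ determinacy.
\item \textup{(Solovay, Richter--Aczel; see~\cite[7C]{Mosch} and~\cite{RA,Tanaka})} Every $\Sigma^0_2$ game is determined. The set of positions from which I has a winning strategy is given by a monotone $\Sigma^1_1$ induction, which closes by stage $\sigma$, and this set is $\Sigma_1$ over $L_\sigma$.
\item \textup{(Welch~\cite{Welch15})} Every $\Sigma^0_3$ game has a winning strategy in $L_{\theta_3+1}$. The ordinal $\theta_3$ is admissible, a limit of admissibles, and less than $\beta_0$.
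\item \textup{(Hachtman~\cite{Hachtman})} If $L_\theta\models\RAP_k$, then every $\Sigma^0_{k+4}$ game has a winning strategy in $L_{\theta+1}$.
\end{enumerate}
In \textup{(b)--(d)}, the implication from the existence of the ordinal to determinacy relativizes and is provable from $\Pi^1_1$ comprehension \textup{\cite{Tanaka,Hmon,Hachtman}}.
\end{thm}

For $k=0$ the next lemma is due to Hachtman~\cite{Hachtman}. We include a proof that covers all $k$.

\begin{lem}\label{lem:rap}
$L_{\theta_{k+4}}\models\RAP_k$.
\end{lem}

\begin{proof}
Let $\theta=\theta_{k+4}$, and let $\lambda$ and $\kappa$ be the $\omega_k$ and $\omega_{k+1}$ of $L_\theta$. By minimality, $\kappa$ is the largest cardinal of $L_\theta$. Since well-orderings of $\kappa$ can be concatenated, $\theta$ is closed under addition. Let $Q$ and $\varphi$ be as in the principle, so that $Q\subseteq L_\kappa$. Fix a well-ordering $E\in L_\theta$ of $\kappa$ with $Q\in L_{\otp(E)}$.

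Let $B\in L_\theta$ be the tree of finite sequences of tuples $(a_i,\kappa_i,d_i,j_i)\in L_\kappa$ with the following properties.
\begin{itemize}
\item $\lambda<\kappa_i<a_i$ and $d_i<a_i$, and $a_i$ is a limit ordinal.
\item The sets $Q_i=Q\cap L_{\kappa_i}$ and $E_i=E\cap L_{\kappa_i}$ belong to $L_{a_i}$, which satisfies ``$\kappa_i=\omega_{k+1}$, $\varphi(Q_i)$, and $Q_i\in L_{\otp(E_i)}$''.
\item For $i>0$, the map $j_i\colon L_{a_{i-1}}\to L_{a_i}$ is elementary, is the identity below $\kappa_{i-1}$, and sends $\kappa_{i-1},Q_{i-1},E_{i-1}$ to $\kappa_i,Q_i,E_i$. Also $d_i<j_i(d_{i-1})$.
\end{itemize}

Suppose that $B$ has a rank function $r\in L_\theta$. Choose a limit $c<\theta$ such that $L_c$ contains $r$, $Q$, $E$ and the collapsing map of $E$. We define nodes $b_i$ of length $i$. Given $b_i$, let $H_i\prec L_c$ be the Skolem hull of
\[
H_{i-1}\cup(\lambda+1)\cup\{\kappa,Q,E,r(b_i)\},\qquad\text{where }H_{-1}=\varnothing.
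\]
It has size $\lambda$ in $L_\theta$, so $H_i\cap\kappa$ is an ordinal below $\kappa$. Collapse $H_i$ to $L_{a_i}$. Let $\kappa_i$ and $d_i$ be the images of $\kappa$ and $r(b_i)$, and let $j_i$ be induced by the inclusion $H_{i-1}\subseteq H_i$. Since $r(b_i)<r(b_{i-1})$, appending this tuple to $b_i$ gives a node $b_{i+1}$. This produces an infinite branch, which is impossible.

So $B$ has a branch in $L_\theta$, and hence in $L_\kappa$. Its direct limit $N$ is ill-founded because of the $d_i$. The ordinal $\bar\kappa=\sup_i\kappa_i$ is standard in $N$ and is its $\omega_{k+1}$. The images of $Q_0$ and $E_0$ are $\bar Q=Q\cap L_{\bar\kappa}$ and $\bar E=E\cap L_{\bar\kappa}$. Since $\bar E$ is really a well-ordering, $\bar Q$ lies in a standard level of $N$. Let $\gamma$ be the standard height of $N$. Then $\gamma<\kappa$ is admissible, and $\varphi(\bar Q)$ persists downward to $L_\gamma$. By condensation, $Q\cap L_\gamma=\bar Q$. So $M=L_\gamma$ is as required.
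\end{proof}

We can now state the main step.

\begin{prop}\label{prop:compare}
For each $n\ge2$ there is a $\Sigma^0_n$ relation $S_n$ with the following property. Let $X\in\K$ and $M_X=L_\alpha$, where $\alpha\le\sigma$ if $n=2$, and $\alpha<\theta_n$ if $n\geq3$. Let $Y\in\K$ be such that $M_Y$ is ill-founded, with standard height $\gamma<\alpha$. Then $X$ beats $Y$ for $S_n$.
\end{prop}

In the next three subsections $X,Y,\alpha,\gamma$ are as in the proposition, and $N=M_Y$.

\subsection{Comparing models when \texorpdfstring{$n\ge4$}{n is at least 4}}\label{sec:four}
Let $n=k+4$. We first match the ordinals of two models one cardinal at a time, as in the games of Friedman and Martin. If this does not expose the ill-founded model, we test the models on finitely many trees.

\subsubsection*{Matching ordinals}
Let $V,V'\in\K$, and put $M=M_V$ and $M'=M_{V'}$. Let $\lambda_0,\lambda_0'$ be their copies of $\omega$, and let $\pi_0$ be the isomorphism between these. Given $\pi_i,\lambda_i,\lambda_i'$, let $c\mathrel{\pi_{i+1}}c'$ hold if there are surjections $f\colon\lambda_i\to c+1$ in $M$ and $f'\colon\lambda'_i\to c'+1$ in $M'$ such that
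\[
f(u)<f(v)\iff f'(u')<f'(v')\qquad\text{whenever }u\mathrel{\pi_i}u'\text{ and }v\mathrel{\pi_i}v'.
\]
Let $\lambda_{i+1}$ be the least ordinal of $M$ outside the domain of $\pi_{i+1}$, and let $\lambda'_{i+1}$ be the least ordinal of $M'$ outside its range. Either may fail to exist, and then the construction stops.

By induction, $\pi_i$ is $\Sigma^0_{i+1}$ in $(V,V')$, uniformly in names for the earlier $\lambda_j,\lambda'_j$. Given those names, ``$c=\lambda_i$'' and ``$c'=\lambda_i'$'' are $\Pi^0_{i+2}$, and ``$\lambda'_i$ does not exist'' is $\Pi^0_{i+3}$.

\begin{lem}\label{lem:match}
Let $M,M'$ be $L_\alpha$ and $N$, in either order. Each $\pi_{i+1}$ that is defined is the identity on an ordinal $\nu_{i+1}\le\gamma$, where $\omega=\nu_0<\nu_1<\cdots$. If $\nu_{i+1}<\gamma$, then it is a cardinal of $L_\gamma$, and $\lambda_{i+1}=\lambda'_{i+1}=\nu_{i+1}$. If $\nu_{i+1}=\gamma$, then $L_\alpha$ has a least unmatched ordinal and $N$ does not.
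\end{lem}

\begin{proof}
Suppose that $\pi_i$ is the identity on $\nu_i<\gamma$. Witnesses $f,f'$ induce an isomorphism between $c+1$ and $c'+1$. So both ordinals are standard, $c=c'$, and $f=f'$. Thus $c$ is matched exactly when some surjection $\nu_i\to c+1$ lies in both models. These ordinals form an initial segment $\nu_{i+1}$ of $\gamma$ that contains $\nu_i$. If $\nu_{i+1}<\gamma$ were not a cardinal of $L_\gamma$, composing surjections would show that it is matched. The last claim holds because $\gamma<\alpha$.
\end{proof}

\subsubsection*{Lists of trees}
The following construction is based on Hachtman's cofinal sequence in $\theta_{k+4}$; compare~\cite{Hclass}. We carry it out inside an admissible level or a model $M_V$, for a given ordinal $\kappa$.

Call a tree $T$ on $\kappa$ \emph{tame} if $T\cap\eta^{<\omega}$ has a rank function in $L_\kappa$ for every $\eta<\kappa$. Put $c_0=\kappa+\omega$. Given $c_i$, stop unless $L_{c_i}\models\kappa=\omega_{k+1}$ and there is a surjection from $\kappa$ onto $L_{c_i}$. Otherwise let $e$ be the $<_L$-least such surjection, and put
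\[
T_i=\{\varnothing\}\cup\{\langle\xi\rangle^\frown s: e(\xi)\text{ is a tame tree on $\kappa$ and }s\in e(\xi)\}.
\]
If $T_i$ has no rank function, stop. Otherwise let $c_{i+1}$ be the least limit ordinal above $c_i$ such that $L_{c_{i+1}}$ contains one. The sequence $T_0,T_1,\dots$, which may be empty, is the \emph{list} for $\kappa$.

In a well-founded model, each $T_i\cap\eta^{<\omega}$ with $\eta<\kappa$ is well-founded. Also, the entries of the nodes of $T_i$ are unbounded in $\kappa$, since finite trees are tame.

\begin{lem}\label{lem:finite}
Let $\delta<\theta_{k+4}$ be admissible or a limit of admissibles. Then every list in $L_\delta$ is finite.
\end{lem}

\begin{proof}
Suppose that the list for $\kappa$ is infinite, and let $c=\sup_ic_i\le\delta$. Then $L_c\models\kappa=\omega_{k+1}$, so $L_\kappa\models\ZFC^-$. A tame tree in $L_c$ is a summand of some $T_i$, so it has a rank function in $L_c$. If a tree $T\in L_c$ on $\kappa$ is not tame, then some $T\cap\eta^{<\omega}$ has no rank function in $L_\kappa$. This tree belongs to $L_\kappa$ by condensation, and so it has a branch there. Hence $\theta_{k+4}\le c$, a contradiction.
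\end{proof}

\subsubsection*{The relation}
Return to arbitrary $M,M'$, and suppose that $\pi=\pi_{k+1}$ and $\kappa=\lambda_{k+1}$ exist. Let $T\in M$ be a tree on $\kappa$. For $s\in T$, let $T[s]$ be the tree of nodes of $T$ comparable with $s$. A tree $U\in M'$ \emph{covers} $T$ if $s'\in U$ whenever $s\in T$ and $s\mathrel\pi s'$ coordinatewise. This relation is $\Pi^0_{k+2}$.

Call $U$ \emph{marginal} in $M'$ if, for some ordinal $\kappa'$, the model $M'$ satisfies ``$U$ is a tree on $\kappa'$ with no rank function, and $U\cap\eta^{<\omega}$ has a rank function for every $\eta<\kappa'$''. Say that $T$ is \emph{answered} if one of the following holds.
\begin{enumerate}[(A)]
\item No marginal tree of $M'$ covers $T$.
\item For some $s\in T$, the tree $T[s]$ is covered by a tree that has a rank function in $M'$, and either $s=\varnothing$ or $T[s]$ has no rank function in $M$.
\end{enumerate}
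Condition (A) is $\Pi^0_{k+3}$, and condition (B) is $\Sigma^0_{k+3}$.

Let $S_n(V,V')$ hold if one of the following does.
\begin{enumerate}[(1)]
\item For some $j<k$, the ordinal $\lambda_{j+1}$ exists and $\lambda'_{j+1}$ does not.
\item The ordinal $\lambda_{k+1}$ exists, its list in $M$ is finite, and every tree on that list is answered.
\end{enumerate}
Each clause asserts that there are finitely many names, and in (2) a length for the list, that satisfy finitely many $\Pi^0_{k+3}$ and $\Sigma^0_{k+3}$ conditions. So $S_n$ is $\Sigma^0_{k+4}$.

\begin{proof}[Proof of Proposition~\ref{prop:compare} for $n=k+4$]
We use the ordinals $\nu_i$ of Lemma~\ref{lem:match}.

\smallskip
\emph{Case 1: $\nu_{j+1}=\gamma$ for some $j<k$.} Then $S_n(X,Y)$ holds by (1). Both clauses of $S_n(Y,X)$ fail, by Lemma~\ref{lem:match}.

\smallskip
\emph{Case 2: $\nu_{k+1}=\gamma$.} Again both clauses of $S_n(Y,X)$ fail. The list for $\gamma$ in $L_\alpha$ is finite. Let $T$ be on it, and suppose that (A) fails, so that $T$ is covered by a marginal tree $U$ on some $\kappa'\in N$. The entries of $T$ are unbounded in $\gamma$, so $\kappa'$ is nonstandard. Choose a nonstandard $\eta<\kappa'$. Then $U\cap\eta^{<\omega}$ covers $T$ and has a rank function in $N$, so (B) holds with $s=\varnothing$. Thus $S_n(X,Y)$ holds.

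\smallskip
\emph{Case 3: $\kappa=\nu_{k+1}<\gamma$.} Then $\nu_1<\dots<\nu_{k+1}$ are uncountable cardinals of $L_\gamma$. Since $\gamma<\theta_{k+4}\le\beta_{k+1}$, there are no others. So $\kappa$ is the $\omega_{k+1}$ of $L_\gamma$ and is its largest cardinal. The construction of the list for $\kappa$ in $L_\gamma$ can therefore stop only at a tree without a rank function. By Lemma~\ref{lem:finite} it does stop, say at $T=T_m$. As $L_\gamma$ is admissible, $T$ is ill-founded. Each step of the construction up to this point is absolute to end extensions. So $T_0,\dots,T_m$ is the list in $L_\alpha$, and it is an initial segment of the list in $N$.

We first show that $S_n(X,Y)$ holds. For $i<m$, the tree $T_i$ has a rank function in $L_\gamma\subseteq N$, so it is answered by (B) with $s=\varnothing$. Consider $T$. The ranks of the nodes $s$ with $T[s]$ well-founded are unbounded in $\gamma$. Otherwise the set of these nodes would belong to $L_\gamma$, and so would the leftmost branch of $T$. That branch would be bounded in $\kappa$, which is regular in $L_\gamma$, whereas every $T\cap\eta^{<\omega}$ with $\eta<\kappa$ is well-founded.

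By overspill, there is an $s\in T$ such that $T[s]$ has a canonical rank function in $N$ that gives $s$ a nonstandard rank. The tree $T[s]$ is ill-founded, since otherwise its canonical rank function would lie in $L_\gamma$. So $T[s]$ has no rank function in $L_\alpha$, and (B) holds.

Now we show that $S_n(Y,X)$ fails. Clause (1) fails, and we claim that the tree $T$ on the list of $N$ is not answered. Condition (A) fails because $T$ is marginal in $L_\alpha$ and covers itself. If $T[s]$ is covered by a tree with a rank function in $L_\alpha$, then $T[s]$ is well-founded. Hence $s\ne\varnothing$, and $T[s]$ has a rank function in $L_\gamma\subseteq N$. So (B) fails as well.
\end{proof}

\subsection{Comparing models when \texorpdfstring{$n=3$}{n is 3}}\label{sec:three}
Let $S_3(V,V')$ say that $V\oplus V'$ computes a sequence of names for an infinite descending sequence of ordinals of $M_{V'}$. This is $\Sigma^0_3$, and $S_3(Y,X)$ is false. To prove $S_3(X,Y)$, we follow Welch's use of $\Sigma_2$ theories~\cite{Welch11}. The next lemma goes back to S.~Friedman and Welch~\cite{FW}.

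\begin{lem}\label{lem:select}
For each parameter-free $\Pi_1$ formula $\psi(x)$ there is a $\Sigma_2$ formula $\psi^*(x)$ with the following property. In every limit level $L_s$ with $s>\omega$ in which all sets are countable, $\psi^*$ implies $\psi$, and $\psi^*$ has exactly one solution if $\psi$ has any.
\end{lem}

\begin{proof}
Let $\psi^*(x)$ say that there are $c$ and $i$ such that:
\begin{itemize}
\item $c$ is $0$ or stable, $x=h(i,c)$, and $\psi(x)$;
\item $L_c\models\forall y\,\neg\psi(y)$;
\item for each $j<i$, the value $h(j,c)$ is undefined or fails $\psi$.
\end{itemize}
This is $\Sigma_2$. By \eqref{eq:hull}, every set is $h(i,c)$ for some $c$ that is $0$ or stable. For stable $c$, the elements of $L_c$ are exactly the values $h(j,c')$ with $c'<c$ either $0$ or stable, and $\psi$ is absolute to $L_c$. So $\psi^*$ selects the solution of $\psi$ with the lexicographically least pair $(c,i)$.
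\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare} for $n=3$]
Since $\gamma<\theta_3$, there is a nonstandard $b\in N$ such that no nonstandard $s\le b$ satisfies $L_\zeta\prec_{\Sigma_2}L_s$ for a standard $\zeta$. Otherwise we could choose a descending sequence of such $s$, and pass to a subsequence on which $\zeta$ is nondecreasing. This would give a nesting in an admissible level of $N$. Since $\gamma<\beta_0$, overspill lets us assume also that $b$ is a limit, and that all sets are countable in $L_s$ for every limit $s$ with $\omega<s\le b$.

Let $s\le b$ be a nonstandard limit. We claim that some $\Sigma_2$ sentence is true in $L_s$ and false in $L_\gamma$. Working in $N$, let $H$ be the set of elements of $L_s$ that are $\Sigma_2$-definable without parameters. Applying Lemma~\ref{lem:select} to tuples shows that $H\prec_{\Sigma_2}L_s$, and that each element of $H$ is the first coordinate of the solution of some $\psi^*$. As all sets are countable, $H$ is transitive, so $H=L_\zeta$ for some $\zeta\le s$.

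Membership between two elements named in this way is expressed by a $\Sigma_2$ sentence. If the claim failed, an infinite $\in$-descending sequence in $H$ would therefore transfer to one in $L_\gamma$. So $\zeta$ would be standard, contrary to the choice of $b$.

The theory of $L_\gamma$ belongs to $L_\alpha$, so $X$ computes it. Given $s$, the real $X\oplus Y$ can thus find a sentence $\exists x\,\psi(x)$, with $\psi$ in $\Pi_1$, that is true in $L_s$ and false in $L_\gamma$. Let $c<s$ be least such that $L_{c+1}$ contains a witness for $L_s$. Since $\Pi_1$ statements persist downward, $c$ is nonstandard. The largest limit ordinal $s'\le c$ is then a nonstandard limit below $s$. Iterating from $b$ computes a descending sequence.
\end{proof}

\subsection{Comparing models when \texorpdfstring{$n=2$}{n is 2}}\label{sec:two}
Let $S_2(V,V')$ say that $M_V$ contains a function $d\colon\omega\to\omega$ whose values name an infinite descending sequence of ordinals of $M_{V'}$. For a fixed name for $d$ this is $\Pi^0_1$, so $S_2$ is $\Sigma^0_2$. Again $S_2(Y,X)$ is false.

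\begin{lem}\label{lem:project}
If $\delta\le\sigma$ is admissible, then all sets are countable in $L_\delta$, and $L_\delta=h[\omega\times\{c\}]$ for some $c<\delta$. For $\delta=\sigma$ we may take $c=0$.
\end{lem}

\begin{proof}
Suppose that $\delta\le\beta_0$ is a limit of admissibles and $\eta$ is $\delta$-stable. A true $\Sigma^1_1$ sentence over $L_\eta$ has a witness in $L_\delta$. The existence of a level with such a witness is $\Sigma_1$, so $\eta$ is $\Sigma^1_1$-reflecting.

Taking $\delta=\beta_0$ gives $\sigma<\beta_0$. It also follows that there are no $\sigma$-stable ordinals. Since stable ordinals are admissible, it follows further that the $\delta$-stable ordinals are bounded in $\delta$ for every admissible $\delta<\sigma$. Let $c$ be the largest one, or $0$ if there is none.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare} for $n=2$]
We use a tree in the style of Gostanian~\cite{Gostanian}. Since $\gamma<\sigma$, some $\Sigma^1_1$ sentence $\Psi(p)$ holds in $L_\gamma$ and in no smaller level containing $p$. As all sets in $L_\gamma$ are countable, we may take $p$ to be a real.

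The set of extensional structures $(\omega,E)$ that satisfy the condensation sentence for $V=L$, contain a copy of $p$, and satisfy $\Psi(p)$ is $\Sigma^1_1(p)$. For an ordinal $b$, let $B_b$ be the natural tree on $\omega\times b$ whose branches give such a structure, a witness for it, and a map $f\colon\omega\to b$ with $xEy\Rightarrow f(x)<f(y)$. The definition is uniform, and $B_b=B_{b'}\cap(\omega\times b)^{<\omega}$ for $b<b'$.

A branch through $B_b$ yields a level $L_\eta\models\Psi(p)$ with $\eta\le b$. So for $b<\gamma$ the tree $B_b$ is well-founded and has a rank function in $L_\gamma$. By overspill, $B_b$ has a rank function $r$ in $N$ for some nonstandard $b$.

On the other hand, $B_\gamma$ is ill-founded, so it has a branch in $L_\alpha$. Let $c$ be given by Lemma~\ref{lem:project} for $\gamma$. There is a sequence $(i_l)\in L_\alpha$ such that the $l$-th node of the branch is $h(i_l,c)$ in $L_\gamma$, and hence also in $N$. These nodes belong to the tree $B_b$ of $N$. From $(i_l)$ and fixed names for $r$ and $c$ we compute names for the descending ordinals $r(h(i_l,c))$. This sequence of names lies in $L_\alpha$, so $S_2(X,Y)$ holds.
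\end{proof}

\subsection{Finishing the proofs of Theorems~\ref{thm:one} and~\ref{thm:two}}\label{sec:finish}

\begin{cor}\label{cor:lower}
Let $n\ge2$, let $A\in L$ be a real, and let $\alpha$ be the least limit of admissibles with $A\in L_\alpha$. Suppose that $\alpha\le\sigma$ if $n=2$, and that $\alpha<\theta_n$ if $n\ge3$. Then $\Th(L_\alpha)$ computes $A$ and is Turing equivalent to a member of $\NCR_n$.
\end{cor}

\begin{proof}
Let $X=\Th(L_\alpha)$. By Lemma~\ref{lem:pointwise}, $M_X=L_\alpha$ and $A\leT X$. Let $Y\in\K$ have standard height $\gamma$. If $\gamma>\alpha$, then $X\in M_Y$, so $Y$ computes $X$. There are only countably many $Y$ with $M_Y$ well-founded and $\gamma\le\alpha$. In the remaining case $M_Y$ is ill-founded and $\gamma\le\alpha$. Then $\gamma$ is admissible and $\alpha$ is not, so $\gamma<\alpha$, and $X$ beats $Y$ by Proposition~\ref{prop:compare}. Now apply Lemma~\ref{lem:criterion} with $C=\K$.
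\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $n\le k+3$. By Theorem~\ref{thm:cited}(a), $\ZFC^-_k$ proves that the game $\mathcal G(P_n)$ of Section~\ref{sec:count} is determined. So it proves that a single real computes every member of $\NCR_n$.

Let $n\ge k+4$. Since $\beta_k<\theta_{k+4}$, Corollary~\ref{cor:lower} shows that every real of $L_{\beta_k}$ is computable from a member of $\NCR_{k+4}\subseteq\NCR_n$ that lies in $L_{\beta_k}$. Membership in $\NCR_n$ is $\Pi^1_1$, so it persists downward to $L_{\beta_k}$. If $\NCR_n$ were countable in that model, a real of the model enumerating it would compute every real of the model, including its own jump. So $L_{\beta_k}$ satisfies $\ZFC^-_k$ together with ``$\NCR_n$ is uncountable''.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The implication from (i) to (ii) is the first part of Theorem~\ref{thm:game}, relativized to $Z$.

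For the converse, we note first that the relativization of Corollary~\ref{cor:lower} is provable in $\TR$, with levels of $L[Z]$ coded by reals. Transfinite recursion supplies the level at the next limit of $Z$-admissibles above any given ordinal. Standard parts exist by $\Pi^1_1$ comprehension. The rest of the proof concerns countable coded models and the measures of arithmetic sets.

Assume (ii), and suppose that some $\Sigma^0_n(Z_0)$ game is not determined. Let $Z\geq_{\mathrm T}Z_0$. By Theorem~\ref{thm:cited} and Lemma~\ref{lem:rap}, no ordinal has the property that defines $\sigma$ (if $n=2$) or $\theta_n$ (if $n\ge3$) relative to $Z$. If $n\le3$, then no level of $L[Z]$ satisfies $\ZFC^-$ either. These are the only consequences of the bound on $\alpha$ used in Proposition~\ref{prop:compare}. So every real in $L[Z]$ is computable from $Z$ together with a member of $\NCR_n(Z)$.

By (ii), some $W\geq_{\mathrm T}Z$ then computes all reals of $L[Z]$. Hence $\omega_1^W$ is not countable in $L[Z]$. It is countable in $L[Z']$, where $Z'$ here denotes the hyperjump of $W$.

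Applying this $n$ times gives reals $Z_0\leT\cdots\leT Z_n$ and ordinals $\omega=\rho_0<\rho_1<\dots<\rho_n$ such that, for $i\geq1$, the ordinal $\rho_i$ is countable in $L[Z_i]$ but not in $L[Z_{i-1}]$. No function in $L[Z_0]$ maps $\rho_{i-1}$ onto $\rho_i$, since it would make $\rho_i$ countable in $L[Z_{i-1}]$. So some level of $L[Z_0]$ has $n$ uncountable cardinals, and a smaller level satisfies $\ZFC^-_{n-1}$. By Theorem~\ref{thm:cited}(a), that level contains what it regards as a winning strategy for our game. It is correct about $\Pi^1_1$ statements, so the strategy is winning. This is a contradiction.
\end{proof}

\section{Locating \texorpdfstring{$\NCR_n$}{NCR n} in the Constructible Hierarchy}\label{sec:locate}

In this section we prove Theorem~\ref{thm:three}. The reals of $L_{\theta_n}$ are closed downward under Turing reducibility. So we must show that $\NCR_n\subseteq L_{\theta_n}$, and that every real in $L_{\theta_n}$ is computable from a member of $\NCR_n$.

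\subsection{The case \texorpdfstring{$n\ge3$}{n at least 3}}
Let $A$ be a real in $L_{\theta_n}$. The least limit of admissibles $\alpha$ with $A\in L_\alpha$ is less than $\theta_n$. For $n=3$ this holds because $\theta_3$ is an admissible limit of admissibles. For $n\ge4$ it holds because $A$ lies in the level at the $\omega_1$ of $L_{\theta_n}$, which satisfies $\ZFC^-$. So Corollary~\ref{cor:lower} applies.

Conversely, let $X\in\NCR_n$. By Theorem~\ref{thm:cited} and Lemma~\ref{lem:rap}, the second game of Theorem~\ref{thm:game} has a winning strategy $\tau\in L_{\theta_n+1}$, necessarily for II. The real $\tau$ is not hyperarithmetic in $X$, since otherwise its jump would be too, and $\tau$ would compute its own jump. Hence $\omega_1^X\le\theta_n$. By the theorem of Guaspari, Kechris and Sacks~\cite{Kechris}, every member $X$ of a countable $\Pi^1_1$ set satisfies $X\in L_{\omega_1^X}$. So $X\in L_{\theta_n}$.

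\subsection{The case \texorpdfstring{$n=2$}{n is 2}}
Sums and products of $\Sigma_1$ well-orderings are $\Sigma_1$, so $\theta_2$ is closed under addition and multiplication.

\begin{lem}
$\NCR_2\subseteq L_{\theta_2}$.
\end{lem}

\begin{proof}
Consider $\mathcal G(P_2)$. There are uniformly recursive sets $A_i$ of positions such that II wins a run if and only if it meets every $A_i$. We may assume that $A_i$ is closed under extension and contains only positions with at least $i$ rounds. Let $D$ be the set of positions from which II has a winning strategy. It contains the initial position, and by Theorem~\ref{thm:cited}(b) its complement is $\Sigma_1$ over $L_\sigma$. Write $s(q)$ for the current string of a position $q$.

Let $X\in\NCR_2$. There are $p\in D$ and $i$ such that $s(p)\subset X$, but no $q\in D\cap A_i$ extending $p$ has $s(q)\subset X$. Otherwise we could build a run with outcome $X$ that is won by II. Let $F$ be the tree of strings compatible with $s(p)$ that extend no $s(q)$ with $p\subseteq q\in D\cap A_i$. Then $X$ is a branch of $F$, and $F$ is $\Sigma_1$ over $L_\sigma$ by admissibility.

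The tree $F$ has no perfect subtree. If it did, I could name strings in that subtree from $p$ onward, against a winning strategy for II. The run would stay in $D$ and reach some $q\in A_i$ with $s(q)\in F$, which is absurd. So the tree of finite splitting systems in $F$, ordered by end extension, is well-founded. Its Kleene--Brouwer ordering is $\Sigma_1$ over $L_\sigma$, so its rank $\rho$ is less than $\theta_2$.

Let $F^0=F$, let $F^{\xi+1}$ consist of the strings with two incompatible extensions in $F^\xi$, and take intersections at limits. By induction, a finite splitting system whose last level lies in $F^\xi$ has rank at least $\xi$. So $F^{\rho+1}$ is empty, and there is a $\xi\le\rho$ such that $X$ is a branch of $F^\xi$ but not of $F^{\xi+1}$. Above some initial segment of $X$, the tree $F^\xi$ does not split, so $X\leT F^\xi$. Since $F^\xi\in L_{\sigma+\omega(\xi+1)}$, we have $X\in L_{\theta_2}$.
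\end{proof}

\begin{lem}
Every real in $L_{\theta_2}$ is computable from a member of $\NCR_2$.
\end{lem}

\begin{proof}
Let $X=\Th(L_\sigma)$. By Lemma~\ref{lem:project}, $M_X=L_\sigma$, and each $\Sigma_1$ well-ordering over $L_\sigma$ is defined by a parameter-free $\Sigma_1$ formula $\varphi$. On names, this ordering is computable from $X$. Let $H_X$ be the jump hierarchy over $X$ along it. By effective transfinite recursion, a jump hierarchy of length at least $\omega^2(\rho+1)$ computes every real in $L_\rho$. So it suffices to show that each $X\oplus H_X$ is Turing equivalent to a member of $\NCR_2$.

Let $C$ be the $\Pi^0_2$ class of all $Y\oplus H$ such that $Y\in\K$, the model $M_Y$ satisfies ``every set is $h(i,0)$ for some $i$, and $\varphi$ defines a linear ordering'', and $H$ is a jump hierarchy over $Y$ along that ordering. Let $S(Y\oplus H,Y'\oplus H')$ hold if either $S_2(Y,Y')$ holds or every $\Sigma_1$ sentence in $Y$ belongs to $Y'$. This relation is $\Sigma^0_2$.

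Let $Y\oplus H\in C$, and let $\gamma$ be the standard height of $M_Y$. If $\gamma>\sigma$, then $\gamma$ is at least the next admissible after $\sigma$. So $X\oplus H_X\in L_\gamma$, and $Y$ computes this real. If $M_Y$ is well-founded and $\gamma\le\sigma$, then by upward persistence $\varphi$ defines a well-ordering in $M_Y$. So $H$ is determined by $Y$, and there are only countably many such pairs.

It remains to treat ill-founded $M_Y$ with $\gamma\le\sigma$. Then $S(X\oplus H_X,Y\oplus H)$ holds, by Proposition~\ref{prop:compare} if $\gamma<\sigma$, and by upward persistence if $\gamma=\sigma$. In the other direction, $S_2(Y,X)$ fails. Also, if every $\Sigma_1$ sentence in $Y$ were true in $L_\sigma$, then a descending sequence $h(i_0,0)\ni h(i_1,0)\ni\cdots$ in $M_Y$ would transfer to $L_\sigma$. So $X\oplus H_X$ beats $Y\oplus H$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

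This completes the proof of Theorem~\ref{thm:three}.

\begin{remark}
One can ask the same questions about the smaller set of reals that are $n$-random for a measure only when they are atoms of it. Using a theorem of Haken~\cite{Haken}, Reimann and Slaman obtain the bound $G(k)+2$ for this set. In fact no loss occurs: Theorem~\ref{thm:one}, and Theorem~\ref{thm:three} for $n\ge3$, hold for it as stated.

The upper bounds are inherited from $\NCR_n$. For the lower bounds, let $n\ge3$, let $X=\Th(L_\alpha)$ be as in Corollary~\ref{cor:lower}, and consider the $\Sigma^0_n$ relation
\[
V\in\K\ \wedge\ \bigl(V'\notin\K\ \vee\ V'\in M_V\ \vee\ (V\notin M_{V'}\wedge S_n(V,V'))\bigr).
\]
Let $Y$ be any real that does not compute $X$. If $Y\notin\K$ or $Y\in M_X$, then $X$ beats $Y$ directly. Otherwise $M_Y$ is ill-founded with standard height below $\alpha$, and $X$ beats $Y$ by Proposition~\ref{prop:compare}. By Lemma~\ref{lem:tournament} and (R3), if $X$ is $(R,n)$-random for any measure $\mu$, then $X\leT R$, and so $X$ is an atom of $\mu$.
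\end{remark}

\end{document}
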